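\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}

\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\N}{{\mathbb N}}

\title{\bf PARITY CHECKS FOR GRAPH--DIFFERENT PERMUTATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"orner, Simonyi and Sinaimeri proved that the largest set of permutations
of $[n]$ any two of which differ by at least $2$ in some position has
$n!/2^{\lfloor n/2\rfloor}$ elements. We give a short proof that needs neither
induction nor case analysis. The lower bound comes from $\lfloor n/2\rfloor$
parity checks and the pigeonhole principle. The same idea solves the
corresponding problem for the complement of any forest.
\end{abstract}

\section{Introduction}

How many permutations of $[n]:=\{1,\dots,n\}$ can one choose so that any two
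of them have entries differing by exactly $1$ in some position? This question
of K\"orner and Malvenuto \cite{KM} started the study of graph--different
permutations; see \cite{KMS} and \cite{GKZ} for later work. Here we are
concerned with the complementary question, where ``exactly $1$'' becomes
``more than $1$''.

We write a permutation $\pi$ of $[n]$ as the sequence $\pi(1)\dots\pi(n)$.
Given a graph $G$ on $\N=\{1,2,\dots\}$, permutations $\pi$ and $\tau$ are
{\em $G$--different} if $\{\pi(i),\tau(i)\}$ is an edge of $G$ for some $i$,
and $T_G(n)$ is the largest number of pairwise $G$--different permutations of
$[n]$. If two numbers are adjacent in $G$ exactly when their distance lies in
a set $D\subseteq\N$, this quantity is denoted by $T(n,D)$. With
$\overline{D}:=\N\setminus D$, our question asks for $T(n,\overline{\{1\}})$.
In coding theory this is the largest size of a permutation array of Chebyshev
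distance $2$, cf.\ \cite{KLTT}.

The answer was found by K\"orner, Simonyi and Sinaimeri \cite{KSS}, and the
difficulty lies in the lower bound. They build a family recursively for odd
$n$, keeping it invariant under cyclic shifts, then count its members, check
several kinds of pairs, and finally pass to even $n$. The simplest proof we
know of is that of Bereg, Haghpanah, Malouf and Sudborough \cite{BHMS}. It goes
from $n-2$ to $n$ by inserting the two largest symbols, and verifies the
result by a case analysis on the positions of $n-2$, $n-1$ and $n$ in two
permutations.

Both constructions prescribe the cyclic order of three consecutive numbers,
and we owe the use of such triples to them (see Remark~\ref{rem:old}). Our
contribution is to treat all the triples at once, as parity checks. The
induction and the cases are then replaced by the fact that $t\geq 1$ even
numbers have more than $t$ neighbors. Nor is there a construction to count,
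since we can use the standard coding device of taking the most frequent value
of the checks. The complete proof is in Section 2. Section 3, which it does not
depend on, extends the result from paths to forests.

\section{Superexponential growth}

\begin{thm}\label{thm:path} {\rm (\cite{KSS})}
For every $n\in\N$,
$$T(n,\overline{\{1\}})=\frac{n!}{2^{\lfloor n/2\rfloor}}.$$
\end{thm}

\proof
Put $m:=\lfloor n/2\rfloor$ and call $\pi$ and $\tau$ {\em close} if
$|\pi(i)-\tau(i)|\leq 1$ for all $i$. We seek the largest set of permutations
in which no two distinct members are close.

The upper bound is the one from \cite{KSS}. Replacing each entry $x$ by
$\lceil x/2\rceil$ identifies $m$ disjoint pairs of symbols, so the
permutations have $n!/2^m$ different images. Two permutations with the same
image are close.

For the lower bound, let $c_k(\pi)$ be the parity of the number of inversions
in the subsequence of $\pi$ formed by the entries that lie in
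$\{2k-1,2k,2k+1\}$, and give $\pi$ the color $(c_1(\pi),\dots,c_m(\pi))$.
Some color is taken by at least $n!/2^m$ permutations. It is therefore enough
to show that distinct close permutations $\pi$ and $\tau$ have different
colors.

Define $\sigma$ by $\sigma(\pi(i))=\tau(i)$, and let it fix all numbers above
$n$. It permutes the numbers it moves, sending each such $x$ to a neighbor
$x\pm1$. So it moves equally many even and odd numbers, say $t\geq 1$ of each.
But $t$ even numbers have at least $t+1$ odd neighbors, namely the predecessor
of each and the successor of the largest. Hence some moved even number $2k$
has a fixed neighbor. Since $\sigma(2k)$ and $\sigma^{-1}(2k)$ are moved
neighbors of $2k$, both equal its other neighbor. Thus $\sigma$ exchanges two
of the numbers $2k-1,2k,2k+1$ and fixes the third. The $k$-th subsequences of
$\pi$ and $\tau$ then differ by one transposition, and
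$c_k(\pi)\neq c_k(\tau)$.
\hfill$\Box$

\medskip
\begin{rem}\label{rem:old}
{\rm No color class can exceed the upper bound, so each of the $2^m$ classes
has exactly $n!/2^m$ elements. The proof thus partitions all the permutations
of $[n]$ into explicit optimal families. For odd $n$, the class of color
$(0,\dots,0)$ consists of the permutations in which every triple
$2k-1,2k,2k+1$ appears in a cyclic shift of its increasing order. This is the
family produced by the recursion of \cite{KSS}, and the insertion rule of
\cite{BHMS} imposes the same condition on $n-2,n-1,n$.}
\end{rem}

\section{Complements of forests}

The triples above split the edges of the path $1,2,\dots,n$ into
$\lfloor n/2\rfloor$ stars, with one check for each star. We can do the same in
any forest $F$. Let $\nu(F)$ be the largest number of pairwise disjoint edges
of $F$. We use K\H{o}nig's theorem \cite{K}: a finite bipartite graph $F$ has a
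set of $\nu(F)$ vertices meeting all its edges.

\begin{thm}\label{thm:forest}
If the complement of $G$ induces a forest $F$ on $[n]$, then
$$T_G(n)=\frac{n!}{2^{\nu(F)}}.$$
\end{thm}

\proof
Call two permutations close if they are not $G$--different, that is, if in
every position their entries are equal or adjacent in $F$. The upper bound
follows as before, by identifying the two ends of each of $\nu(F)$ disjoint
edges.

For the lower bound, take a set $K$ of $\nu(F)$ vertices meeting all edges of
$F$, and assign every edge to one of its ends in $K$. For $v\in K$, let $B_v$
consist of $v$ and the other ends of the edges assigned to $v$. Let $c_v(\pi)$
be the parity of the number of inversions in the subsequence of $\pi$ formed
by the entries in $B_v$. Again it suffices to show that distinct close
permutations $\pi$ and $\tau$ differ in one of these $\nu(F)$ checks.

The permutation $\sigma$ with $\sigma(\pi(i))=\tau(i)$ sends every vertex it
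moves to a neighbor in $F$. As $F$ has no cycle, $\sigma$ has no cycle of
length $3$ or more, so it exchanges the ends of $t\geq1$ disjoint edges and
fixes everything else. These edges are assigned to $t$ distinct vertices of
$K$. The $2t$ moved vertices span at most $2t-1$ edges of $F$, so one of those
$t$ vertices, say $v$, is assigned only one spanned edge, namely
$\{v,\sigma(v)\}$. Since $v$ is moved, a further moved element of $B_v$ would
give a second such edge. Hence $\sigma$ acts on $B_v$ as a transposition, and
$c_v(\pi)\neq c_v(\tau)$.
\hfill$\Box$

\medskip
In \cite{KSS} the next formula is derived from Theorem~\ref{thm:path} by means
of co-normal products of graphs. Here it is a special case of
Theorem~\ref{thm:forest}.

\begin{cor} {\rm (\cite{KSS})}
If $q\in\N$ and $n=aq+r$ with $0\leq r<q$, then
$$T(n,\overline{\{q\}})=
\frac{n!}{2^{(q-r)\lfloor a/2\rfloor+r\lfloor (a+1)/2\rfloor}}.$$
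\end{cor}

\proof
The pairs at distance $q$ form a forest on $[n]$ made up of $q-r$ paths with
$a$ vertices and $r$ paths with $a+1$ vertices. A path with $s$ vertices has
$\nu=\lfloor s/2\rfloor$.
\hfill$\Box$

\end{document}
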